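\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Distance to smooth maps in $W^{s,p}(\Omega;M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $s>0$, $p\ge1$ and $1\le n\le sp<n+1\le N$. We bound the distance from $u\in W^{s,p}(B^N;S^n)$ to the smooth sphere-valued maps by the energy of $u$ on an open set that depends only on the Jacobian of $u$. The $(N-n)$-dimensional Hausdorff content of this set is at most a constant times the mass of a minimal connection, and this is optimal. We prove a distance estimate of the same kind for every compact target. It characterizes the strong closure of smooth maps for all orders $s$, integer or not.
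\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Omega\subset\RR^N$ be a smooth bounded domain and let $M\subset\RR^\nu$ be a compact connected smooth manifold without boundary. For $s>0$ and $1\le p<\infty$, set
\[
W^{s,p}(\Omega;M)=\big\{u\in W^{s,p}(\Omega;\RR^\nu)\ ;\ u(x)\in M\text{ a.e.}\big\}.
\]
We study the quantity
\[
d_{s,p}(u)=\inf\big\{\|u-\varphi\|_{W^{s,p}(\Omega)}\ ;\ \varphi\in C^\infty(\overline\Omega;M)\big\}.
\]
It vanishes for every $u$ if $sp\ge N$ or $sp<1$; see \cite{SU83,BM15}. We therefore assume throughout that
\[
q=sp,\qquad n=\lfloor q\rfloor,\qquad 1\le n<N.
\]
On a ball, $d_{s,p}$ vanishes identically exactly when $\pi_n(M)$ is trivial. This is due to Bethuel \cite{Bet91} for $s=1$, to Bousquet--Ponce--Van Schaftingen \cite{BPV15} for integer $s$, to Brezis--Mironescu \cite{BM15} for $s<1$, and to Detaille \cite{Det} in general. When $\pi_n(M)$ is not trivial, one would like to know which maps satisfy $d_{s,p}(u)=0$, and how large $d_{s,p}(u)$ is for the others.

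For $M=S^n$, the relevant objects are the distributional Jacobian $\Jac u$ and the mass $L(u)$ of a minimal connection. They go back to Brezis--Coron--Lieb \cite{BCL} and are recalled in Section~\ref{sec2}.

\begin{thm}[Bethuel \cite{Bet90}, Bethuel--Coron--Demengel--H\'elein \cite{BCDH}]\label{thmB}
Let $N-1\le p<N$ and $u\in W^{1,p}(\Omega;S^{N-1})$. Then $d_{1,p}(u)=0$ if and only if $\Jac u=0$.
\end{thm}

For $p=N-1$, Bethuel \cite{Bet90} also bounded $\inf_\varphi\|\nabla u-\nabla\varphi\|_{L^p}^p$ by $CL(u)$. For larger $p$, one has the following estimate, which is our starting point.

\begin{thm}[Ponce--Van Schaftingen \cite{PV}]\label{thmPV}
Let $N-1<p<N$ and $u\in W^{1,p}(\Omega;S^{N-1})$. There is an open set $A\subset\Omega$ such that $d_{1,p}(u)\le C\|\nabla u\|_{L^p(A)}$ and
\begin{equation}\label{eqPV}
|A|\le C\,L(u)^p\,\|\nabla u\|_{L^p(\Omega)}^p.
\end{equation}
\end{thm}

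Theorem~\ref{thmB} has since been extended to all targets and all integer orders.

\begin{thm}[Bousquet--Ponce--Van Schaftingen \cite{BPV25}]\label{thmBPV}
Let $s$ be an integer and $u\in W^{s,p}(B^N;M)$. Then $d_{s,p}(u)=0$ if and only if $u$ is homotopic to a constant in $\mathrm{VMO}$ on almost every small translate of the boundary of each $(n+1)$-simplex in $B^N$. For $M=S^n$, this amounts to $\Jac u=0$.
\end{thm}

For $s=1$ and $p=N-1$, Canevari--Orlandi \cite{CO} express the obstruction as a chain with coefficients in $\pi_n(M)$, provided $\pi_1(M)$ acts trivially on this group. For noninteger $s$, criteria of Jacobian type were obtained for $M=S^1$ by Bousquet \cite{Bou}, and for $s<1$ and targets whose singularities are detected by cohomology by Mucci \cite{Muc} and Detaille--Mironescu--Xiao \cite{DMX}. To our knowledge, no characterization was available for noninteger $s$ and a general target, nor for noninteger $s>1$ and $M=S^2$. We also know of no improvement of Theorem~\ref{thmPV}.

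\medskip
We sharpen Theorem~\ref{thmPV} and extend it to every order and every dimension. Write $s=k+\sigma$ with $k=\lfloor s\rfloor$. For an open set $G\subset\Omega$, let
\[
E(u;G)=\sum_{j=1}^k\int_G|D^ju|^{q/j}+[u]_G^p,\qquad
[u]_G^p=\int_G\int_G\frac{|D^ku(x)-D^ku(y)|^p}{|x-y|^{N+\sigma p}}\,dx\,dy,
\]
with the convention that $[u]_G=0$ if $\sigma=0$. This energy is finite on $W^{s,p}\cap L^\infty$, and it equals $\int_G|\nabla u|^p$ if $s=1$. The Hausdorff content $\cH^d_\infty(A)$ is the infimum of $\sum r_i^d$ over all coverings of $A$ by balls of radii $r_i$. We assume that
\begin{equation}\label{H}\tag{H}
\text{$\overline\Omega$ has the homotopy type of a CW complex of dimension at most $n+1$.}
\end{equation}
This holds for all contractible domains, and for all domains if $N\le n+2$. In particular, it is no restriction in the setting of Theorem~\ref{thmPV}. Its role is to exclude the global obstructions of Hang--Lin \cite{HL}, which are treated for integer $s$ in \cite{BPV25} and which we do not address.

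\begin{thm}\label{thm1}
Assume \eqref{H}. For every $u\in W^{s,p}(\Omega;S^n)$ there is an open set $A\subset\Omega$, depending on $u$ only through $\Jac u$, such that
\begin{equation}\label{eqmain}
d_{s,p}(u)^p\le C\,E(u;A)\qquad\text{and}\qquad\cH^{N-n}_\infty(A)\le C\,L(u).
\end{equation}
In particular, $|A|\le CL(u)^{N/(N-n)}$. Moreover, $d_{s,p}(u)=0$ if and only if $\Jac u=0$.
\end{thm}

In the setting of Theorem~\ref{thmPV}, our set still satisfies \eqref{eqPV}. In addition, it is covered by balls whose radii add up to at most $CL(u)$, so that $|A|\le CL(u)^N$ whatever the energy of $u$. Neither this exponent nor the dimension $N-n$ in \eqref{eqmain} can be improved (Proposition~\ref{propopt}).

Theorem~\ref{thm1} follows from an estimate that holds for every target. Fix a small $\iota>0$, the tubular neighborhood $\cO=\{\dist(\cdot,M)<\iota\}$, and a map $\Pi\in C_c^\infty(\RR^\nu;\RR^\nu)$ that agrees on $\cO$ with the nearest point projection onto $M$. Fix a nonnegative mollifier $\rho\in C_c^\infty(B_1)$ and let
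\[
u_r(x)=\int_{B_1}u(x+ry)\rho(y)\,dy\qquad\text{whenever }B_r(x)\Subset\Omega.
\]
Let $Z$ be the open set of all $z=(z_0,\dots,z_{n+1})\in\Omega^{n+2}$ whose convex hull lies in $\Omega$. We identify $z$ with the affine map $\lambda\mapsto\sum\lambda_iz_i$ on the standard $(n+1)$-simplex $\Delta$. We call $z$ \emph{trivial} if, for all small $r>0$, the map $u_r\circ z|_{\partial\Delta}$ takes its values in $\cO$ and is homotopic to a constant in $\cO$. The remaining $z$ form a Borel set $Z_u\subset Z$. Given $\kappa>0$, a ball $B_r(x)$ with $x\in\overline\Omega$ is \emph{obstructed} if
\[
|Z_u\cap B_r(x)^{n+2}|>\kappa\,r^{N(n+2)}.
\]
We denote by $A_u$ the set of points of $\Omega$ that lie in some obstructed ball.

\begin{thm}\label{thm2}
Assume \eqref{H}. There is $\kappa=\kappa(\Omega,n)>0$ such that, for every $u\in W^{s,p}(\Omega;M)$,
\[
d_{s,p}(u)^p\le C\,E(u;A_u).
\]
\end{thm}

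\begin{thm}\label{thm3}
Assume \eqref{H}. A map $u\in W^{s,p}(\Omega;M)$ is a strong limit of maps in $C^\infty(\overline\Omega;M)$ if and only if $|Z_u|=0$.
\end{thm}

The set $Z_u$ depends on $s$ and $p$ only through $n$. Thus, for $s\ge1$, a map in $W^{s,p}(\Omega;M)$ can be approximated in $W^{s,p}$ as soon as it can be approximated in $W^{1,n}$. When $\pi_n(M)$ is trivial, we recover the density theorem quoted above, which we do not use.

\medskip
Here is the idea of the proof. We cover $\Omega$ by balls that are tiny outside $A_u$ and of Whitney size inside $A_u$, so that most simplices in each ball are trivial. Following Bethuel \cite{Bet91} and \cite{PV}, a ball is good or bad according to the size of its rescaled energy. On good balls we replace $u$ by a polynomial. On bad balls we compose a mollification of $u$ with a map into an $n$-dimensional polyhedron whose vertices are random. Averaging over the vertices makes this composition a bounded linear operator, so the fractional estimates follow by interpolation.

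Several ingredients are adapted from earlier work. Generic skeleta and the extension argument come from \cite{Bet91,HL}. Averaging compositions over translations underlies the opening technique of Brezis--Li \cite{BL}, and mollification with a variable radius goes back to Schoen--Uhlenbeck \cite{SU82}. Lemma~\ref{lemskel} and the last step of Section~\ref{sec6} play the roles of thickening and shrinking in \cite{BPV15,Det}. Singularities are measured by an integral over a family of cubes in \cite{CO}, much as we do with simplices.

Sections~\ref{sec2}--\ref{sec4} contain the tools, and Sections~\ref{sec5} and~\ref{sec6} the constructions on good and bad balls. The theorems are proved in Sections~\ref{sec7} and~\ref{sec8}.

Constants $C,c>0$ depend only on $\Omega$, $M$, $s$ and $p$, unless stated otherwise. We write
\[
\osc(f;G)=\frac1{|G|^2}\int_G\int_G|f(x)-f(y)|\,dx\,dy.
\]
Every $M$-valued map $v$ satisfies $\dist(v_r(x),M)\le C\osc(v;B_r(x))$. We may thus fix $\delta>0$ such that
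\begin{equation}\label{eqdelta}
\osc(v;B_r(x))\le2\delta\quad\Longrightarrow\quad v_r(x)\in\cO.
\end{equation}
We shall use the Gagliardo--Nirenberg inequality on $\Omega$ and on $\RR^N$ in the form (see \cite{BM18})
\begin{equation}\label{GN}
\int|D^jf|^{q/j}\le C\|f\|_{L^\infty}^{q/j-p}\,\|f\|_{W^{s,p}}^p,\qquad1\le j\le k.
\end{equation}
Note that $E(f;G)\to0$ as $|G|\to0$, for each $f\in W^{s,p}\cap L^\infty$.

\section{The distributional Jacobian}\label{sec2}

In this section $M=S^n$. Let $\omega$ be a smooth compactly supported $n$-form on $\RR^{n+1}$ that coincides on $\cO$ with the pullback by $\Pi$ of the volume form of $S^n$, normalized to have integral $1$. For $s\ge1$, one sets $\Jac u=d(u^*\omega)$. The next lemma extends this definition to $s<1$, by the argument of Bourgain--Brezis--Mironescu \cite{BBM} and Bousquet--Mironescu \cite{BoM}.

\begin{lemma}\label{lemjac}
Let $u\in W^{s,p}(\Omega;S^n)$. As $r\to0$, the forms $d(u_r^*\omega)$ converge in the sense of distributions to a limit $\Jac u$. On each open set $\Omega'\Subset\Omega$,
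\[
d(u_r^*\omega)=\Jac u+d\beta_r(u),\qquad\text{where }\beta_r(u)\to0\text{ in }L^1(\Omega').
\]
The map $u\mapsto\Jac u$ is continuous and vanishes on smooth maps.
\end{lemma}

\begin{proof}
If $s\ge1$, take $\beta_r(u)=u_r^*\omega-u^*\omega$. The assertions follow from \eqref{GN} and the continuity of $f\mapsto f^*\omega$ from $W^{1,n}$ to $L^1$.

Let $s<1$ and $U(x,t)=u_t(x)$. By Cartan's formula, $\partial_t\,d(u_t^*\omega)=d\alpha_t$, where $\alpha_t$ is the contraction of $U^*d\omega$ with $\partial_t$. We have $|DU|\le C/t$ and $d\omega=0$ on $\cO$. Hence \eqref{eqdelta} gives $|\alpha_t(x)|\le Ct^{-n-1}\osc(u;B_t(x))^p$. By Jensen's inequality and Fubini's theorem,
\[
\int_0^r\int_{\Omega'}|\alpha_t|\,dx\,dt\le C\iint_{\{x,y\in\Omega\,;\,|x-y|<2r\}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+n}}\,dx\,dy.
\]
Since $n\le q$, this tends to $0$ with $r$, and we may take $\beta_r(u)=\int_0^r\alpha_t\,dt$. The convergence is uniform along any convergent sequence in $W^{s,p}$, which gives the continuity. If $u$ is smooth, then $u_r(\Omega')\subset\cO$ for small $r$, so $\Jac u=0$.
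\end{proof}

We define
\[
L(u)=\sup\big\{\langle\Jac u,\zeta\rangle\ ;\ \zeta\in C_c^\infty(\Omega;\Lambda^{N-n-1}),\ \|d\zeta\|_{L^\infty}\le1\big\}.
\]
For $s=1$ and $n=N-1$, this is the quantity in \cite{PV}. It is always finite: if $s\ge1$ then $L(u)\le C\int_\Omega|\nabla u|^n$, and if $s<1$ one applies Lemma~\ref{lemjac} to an extension of $u$ by reflection. By the Hahn--Banach and Riesz theorems, there is an $n$-form $\mu$ with measure coefficients such that
\begin{equation}\label{eqmu}
d\mu=\Jac u\qquad\text{and}\qquad|\mu|(\Omega)=L(u).
\end{equation}
Thus $L(u)$ is the least mass of a connection with real multiplicities. We never need integer ones.

For $z\in Z$ and small $r$, let $I_r(u,z)=\int_{\partial\Delta}(u_r\circ z)^*\omega$.

\begin{lemma}\label{lemdeg}
Let $u,v\in W^{s,p}(\Omega;S^n)$, and let $\mu$ be an $n$-form with finite measure coefficients such that $d\mu=\Jac u-\Jac v$. For every ball $B$ of radius $R$,
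\[
\int_{Z\cap B^{n+2}}\liminf_{r\to0}|I_r(u,z)-I_r(v,z)|\,dz\le CR^{N(n+1)+n}\,|\mu|(B\cap\Omega).
\]
\end{lemma}

\begin{proof}
Let $Z'\subset Z\cap B^{n+2}$ be compact. The simplices $z(\Delta)$, $z\in Z'$, lie in a compact subset $H$ of some open set $\Omega'\Subset B\cap\Omega$. Each $\lambda\in\Delta$ has a coordinate $\lambda_i\ge1/(n+2)$. Integrating first in the corresponding $z_i$, we get, for every continuous $n$-form $\alpha$,
\[
\int_{Z'}\Big|\int_{\partial\Delta}z^*\alpha\Big|\,dz\le CR^n\int_{\partial\Delta}\int_{Z'}|\alpha(z(\lambda))|\,dz\,d\lambda\le CR^{N(n+1)+n}\int_H|\alpha|.
\]
The forms $u_r^*\omega-v_r^*\omega$ and $\mu+\beta_r(u)-\beta_r(v)$ have the same differential in $\Omega'$. By Stokes' theorem, their mollifications have the same integral over $z|_{\partial\Delta}$. Applying the inequality above and removing the mollification, we find
\[
\int_{Z'}|I_r(u,z)-I_r(v,z)|\,dz\le CR^{N(n+1)+n}\big(|\mu|(\Omega')+\|\beta_r(u)-\beta_r(v)\|_{L^1(\Omega')}\big).
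\]
It remains to use Fatou's lemma and to let $Z'$ exhaust $Z\cap B^{n+2}$.
\end{proof}

\section{Coverings and local estimates}\label{sec3}

For $x\in\overline\Omega$, let $\Omega_r(x)=\Omega\cap B_r(x)$ and
\[
\|f\|_{x,r}^p=\sum_{j=0}^kr^{jp-q}\int_{\Omega_r(x)}|D^jf|^p+[f]_{\Omega_r(x)}^p=r^{N-q}\|f(x+r\,\cdot)\|_{W^{s,p}}^p.
\]
There is $r_0>0$ such that, for $r\le r_0$, the set $\Omega_r(x)$ is star-shaped with respect to a ball of radius $cr$. After rescaling, these sets are Lipschitz domains with uniform constants. The Poincar\'e inequalities therefore hold on them uniformly. So do the extension theorem for $W^{s,p}\cap L^\infty$ and, for $\sigma>0$, the identity $(W^{k,p},W^{k+1,p})_{\sigma,p}=W^{s,p}$; see \cite{BeL,DS}. In particular,
\begin{equation}\label{Poinc}
\osc(f;\Omega_r(x))^{\max\{p,q\}}\le Cr^{q-N}E(f;\Omega_r(x))
\end{equation}
if $r\le r_0$ or $B_r(x)\subset\Omega$.

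We call a smooth map $v$ \emph{tame at scale $r$} if $|D^jv|\le Cr^{-j}$ for $0\le j\le k+1$. If this holds on $\Omega_r(x)$, with $r\le r_0$, then
\begin{equation}\label{eqtame}
\|v\|_{x,r}^p\le Cr^{N-q}\qquad\text{and}\qquad\|vf\|_{x,r}\le C\|f\|_{x,r}.
\end{equation}

\begin{lemma}\label{lemcomp}
Let $r\le r_0$. If $v$ is tame at scale $r$ and $|f|\le C$ on $\Omega_r(x)$, then
\[
\|\Pi(v+f)-\Pi(v)\|_{x,r}\le C\|f\|_{x,r}.
\]
\end{lemma}

\begin{proof}
We rescale to $r=1$ and extend $f$ to $\RR^N$. For real-valued $w\in W^{s,p}\cap L^\infty(\RR^N)$,
\[
\|e^{iw}-1\|_{W^{s,p}}^p\le C\big(\|w\|_{W^{s,p}}^p+E(w;\RR^N)\big)\le C(1+\|w\|_{L^\infty})^q\|w\|_{W^{s,p}}^p.
\]
The first inequality is clear for $s\le1$ and follows from the chain rule for integer $s$. For noninteger $s>1$, it is a case of the estimate $\|F(w)\|_{W^{s,p}}\le C_F(\|w\|_{W^{s,p}}+\|\nabla w\|_{L^q}^s)$, valid for $p\ge1$ when $F(0)=0$ and $F',\dots,F^{(k+1)}$ are bounded \cite{BM01,MS}. The second inequality is \eqref{GN}. Now write
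\[
\Pi(v+f)-\Pi(v)=(2\pi)^{-\nu}\int_{\RR^\nu}\widehat\Pi(\xi)\,e^{i\xi\cdot v}\,(e^{i\xi\cdot f}-1)\,d\xi.
\]
The norm of $e^{i\xi\cdot v}(e^{i\xi\cdot f}-1)$ is at most $C(1+|\xi|)^{k+s+2}\|f\|_{W^{s,p}}$, and $\widehat\Pi$ decreases rapidly.
\end{proof}

Fix $\gamma=\gamma(\Omega)>0$ with $\gamma\le10^{-4}$ and $40\gamma\le r_0$. Further smallness conditions, depending only on $\Omega$, appear in Section~\ref{sec6}. A \emph{gauge} is a $\gamma$-Lipschitz function $\ell:\overline\Omega\to[0,\gamma]$. We write $\ell_a=\ell(a)$.

\begin{lemma}\label{lemcov}
Given a gauge $\ell$, there are a countable set $V\subset\{\ell>0\}$ and a smooth partition of unity $(\zeta_a)_{a\in V}$ on $\{\ell>0\}$ such that:
\begin{itemize}
\item[(i)] $\zeta_a$ is supported in $B_{\ell_a}(a)$ and is tame at scale $\ell_a$;
\item[(ii)] each ball $B_{40\ell_a}(a)$ meets at most $D=D(N)$ balls $B_{40\ell_b}(b)$, and for those $\ell_b\le1.01\,\ell_a$;
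\item[(iii)] for each $\tau>0$, only finitely many $a\in V$ satisfy $\ell_a>\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $V$ maximal such that the balls $B_{\ell_a/3}(a)$ are disjoint. By the Lipschitz bound, the balls $B_{3\ell_a/4}(a)$ cover $\{\ell>0\}$ and the radii in (ii) compare as stated. Counting volumes gives $D$ and (iii). Normalizing standard cut-off functions gives (i).
\end{proof}

To add up local estimates we use, at points where $0<\psi(x)\le1$, the density
\[
T_\psi f(x)=\sum_{j=0}^k\psi(x)^{jp-q}|D^jf(x)|^p+\int_{\Omega_{\psi(x)}(x)}\frac{|D^kf(x)-D^kf(y)|^p}{|x-y|^{N+\sigma p}}\,dy,
\]
where the integral is omitted if $\sigma=0$. For every measurable $\psi:\Omega\to(0,1]$ and every gauge $\ell$,
\begin{equation}\label{eqloc}
\|f\|_{W^{s,p}(\Omega)}^p\le C\int_\Omega T_\psi f\qquad\text{and}\qquad\int_{\{\ell>0\}}T_\ell f\le C\sum_{a\in V}\|f\|_{a,3\ell_a}^p.
\end{equation}
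Indeed, by the triangle inequality, the pairs with $|x-y|\ge\max\{\psi(x),\psi(y)\}$ contribute at most $C\int\psi^{-\sigma p}|D^kf|^p$ to $[f]_\Omega^p$. The second estimate holds because $B_{\ell(x)}(x)\subset B_{3\ell_a}(a)$ for $x\in\Omega_{\ell_a}(a)$.

\section{Three Fubini-type arguments}\label{sec4}

We call a ball $B\Subset\Omega$ \emph{rough for $f$} if $\osc(f;B)>\delta$. A random simplex of dimension at most $n$ is unlikely to pass through the center of such a ball.

\begin{lemma}\label{lemrough}
Let $f\in W^{s,p}\cap L^\infty(\Omega)$, let $G\subset\Omega$ be open, and let $0<\eps\le2R$ and $j\le n$. Let $z_0,\dots,z_j$ be independent and uniformly distributed in balls of radii at least $R/2$, all contained in a ball of radius $10R$. Consider the probability that the convex hull of $z_0,\dots,z_j$ contains the center of a rough ball $B_r(x)\subset G$ with $r\le\eps$. It is at most $CR^{q-N}E(f;G)$, and it tends to $0$ with $\eps$.
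\end{lemma}

\begin{proof}
For each $\lambda$ in the standard $j$-simplex, the law of $\sum\lambda_iz_i$ has density at most $CR^{-N}$. If the convex hull meets a given ball $B_{5r}(x)$, with $r\le2R$, then $\sum\lambda_iz_i\in B_{6r}(x)$ for a set of $\lambda$ of measure at least $c(r/R)^j$. By Fubini's theorem, this has probability at most $C(r/R)^{N-j}\le C(r/R)^{N-q}$.

By Vitali's lemma, among the rough balls under consideration there are disjoint ones $B_{r_i}(x_i)$ such that the balls $B_{5r_i}(x_i)$ cover all the others. Let $H=\bigcup B_{r_i}(x_i)$. By \eqref{Poinc}, $\sum r_i^{N-q}\le CE(f;H)$. Hence the probability is at most $CR^{q-N}E(f;H)$. Both claims follow, since $H\subset G$ and $|H|\le C\eps^qE(f;G)$.
\end{proof}

Taking all the $z_i$ in one ball that contains $\Omega$, we obtain the following.
\begin{equation}\label{eqae}
\begin{gathered}
\text{For a.e.\ $z\in Z$ there is $\eps>0$ such that no ball of radius}\\
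\text{at most $\eps$ centered on $z(\partial\Delta)$ is rough for $u$.}
\end{gathered}
\end{equation}
For such $z$, by \eqref{eqdelta}, the maps $u_r\circ z|_{\partial\Delta}$ with $r$ small are homotopic to one another in $\cO$.

\begin{lemma}\label{lemrand}
Let $Q\subset\Omega$ be a ball of radius $R$, let $r\le r_0$, and let $\Psi:\Omega_r(x)\to Q$ be a random smooth map. Assume that $|D^j\Psi|\le CRr^{-j}$ for $1\le j\le k+1$, and that for each $y$ the law of $\Psi(y)$ has density at most $CR^{-N}$. Then, for every $u\in W^{s,p}(\Omega;M)$,
\[
\EE\|u\circ\Psi\|_{x,r}^p\le Cr^{N-q}\big(1+R^{q-N}E(u;Q)\big).
\]
\end{lemma}

\begin{proof}
We rescale to $r=R=1$. For smooth $f$, the chain rule and Fubini's theorem give
\begin{equation}\label{eqrand}
\EE\|f\circ\Psi\|_{W^{j,p}}^p\le C\|f\|_{W^{j,p}(Q)}^p,\qquad j=0,\dots,k+1.
\end{equation}
By density this holds for all $f\in W^{j,p}(Q)$. Hence the $K$-functionals of the couple $(W^{k,p},W^{k+1,p})$ satisfy $\EE K(t,f\circ\Psi)^p\le CK(t,f)^p$ for each $t>0$. If $\sigma>0$, integrating against $t^{-\sigma p-1}dt$ shows that \eqref{eqrand} also holds with $s$ in place of $j$. Finally, $\|u\|_{W^{s,p}(Q)}^p\le C(1+E(u;Q))$, because $u$ is bounded and $q/j\ge p$ for $1\le j\le k$.
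\end{proof}

The last lemma is an instance of the method of conditional expectations \cite{AS}. It allows us to satisfy many local conditions at once.

\begin{lemma}\label{lemsel}
Consider finitely many independent random variables and finitely many nonnegative integrable Borel functions $F_i$ of them. Assume that each $F_i$ depends on at most $m$ variables and that each variable occurs in at most $m$ functions. Then there is a value of the variables at which $F_i\le(2m)^m\,\EE F_i$ for every $i$.
\end{lemma}

\begin{proof}
Fix the variables one at a time, and follow the mean of each $F_i$ over the variables not yet fixed. Fixing one variable affects at most $m$ means. By Markov's inequality, with probability at least $1/2$ none of them is multiplied by more than $2m$. We choose such a value. Each mean is affected at most $m$ times.
\end{proof}

\section{Replacing $u$ on good balls}\label{sec5}

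In this section and the next one, we fix $u\in W^{s,p}(\Omega;M)$ and a gauge $\ell$ that is positive on $\overline\Omega$. The set $V$ of Lemma~\ref{lemcov} is then finite. Let $G_a=\Omega_{40\ell_a}(a)$. By the bounded overlap,
\begin{equation}\label{eqover}
\sum_{a\in V'}E(u;G_a)\le D\,E\Big(u;\bigcup_{a\in V'}G_a\Big)\qquad\text{for every }V'\subset V.
\end{equation}
Given $\eta>0$, we call $a\in V$, or the ball $B_{\ell_a}(a)$, \emph{good} if
\[
E(u;G_a)\le\eta\,\ell_a^{N-q},
\]
and \emph{bad} otherwise.

Let $R_a=\inf_P\|u-P\|_{a,8\ell_a}^p$, where $P$ ranges over the polynomials of degree at most $k$. By Poincar\'e's inequality, $R_a\le C[u]_{G_a}^p$ if $\sigma>0$, and
\[
R_a\le C\ell_a^{-N}\int_{G_a}\int_{G_a}|D^ku(x)-D^ku(y)|^p\,dx\,dy\qquad\text{if }\sigma=0.
\]
It follows that
\begin{equation}\label{eqR}
R_a\le CE(u;G_a)\qquad\text{and}\qquad\sum_{a\,;\,\ell_a=t}R_a\to0\quad\text{as }t\to0,
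\end{equation}
uniformly with respect to the gauge. For the limit, one uses dominated convergence if $\sigma>0$ and the continuity of translations in $L^p$ if $\sigma=0$.

\begin{prop}\label{propgood}
For every sufficiently small $\eta=\eta(\Omega,M,s,p)$, there is $\bar u\in C^\infty(\overline\Omega;\RR^\nu)$ such that:
\begin{itemize}
\item[$(G_1)$] $\bar u$ is tame at scale $\ell_a$ on $\Omega_{3\ell_a}(a)$, for every $a\in V$;
\item[$(G_2)$] $\|u-\Pi(\bar u)\|_{W^{s,p}(\Omega)}^p\le C\sum_{a\in V}R_a$;
\item[$(G_3)$] if $a$ is good, then some ball $B_\iota(\xi_a)$ with $\xi_a\in M$ contains $\bar u(\overline\Omega\cap B_{\ell_a}(a))$, as well as every value $u_r(y)$ with $B_r(y)\Subset G_a$ and $r\ge\ell_a/2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $G_b'=\Omega_{8\ell_b}(b)$, and let $P_b$ be the orthogonal projection of $u$ in $L^2(G_b')$ onto the polynomials of degree at most $k$. We set
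\[
\bar u=\sum_{b\in V}\zeta_bP_b.
\]
By equivalence of norms in finite dimension, every polynomial $P$ of degree at most $k$ satisfies
\begin{equation}\label{eqpoly}
\ell_b^{\,j}\,\|D^j(P_b-P)\|_{L^\infty(G_b')}\le C\ell_b^{-N}\int_{G_b'}|u-P|\qquad\text{for all }j\ge0.
\end{equation}
If $\zeta_b$ does not vanish identically on $\Omega_{3\ell_a}(a)$, then $\Omega_{3\ell_a}(a)\subset G_b'\subset G_a$. Taking $P=0$ in \eqref{eqpoly} thus gives $(G_1)$.

By \eqref{eqpoly} again, $\|u-P_b\|_{b,8\ell_b}^p\le CR_b$. Since $u=\Pi(u)$ and $u-\bar u=\sum\zeta_b(u-P_b)$, Lemma~\ref{lemcomp} and \eqref{eqtame} yield
\[
\|u-\Pi(\bar u)\|_{a,3\ell_a}^p\le C\|u-\bar u\|_{a,3\ell_a}^p\le C\sum_bR_b,
\]
where the sum is over the indices $b$ just considered. Now $(G_2)$ follows from \eqref{eqloc}.

If $a$ is good, then by \eqref{Poinc} there is a value $\xi_a\in M$ of $u$ such that
\[
\ell_a^{-N}\int_{G_a}|u-\xi_a|\le C\eta^{1/\max\{p,q\}}.
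\]
For small $\eta$, this and \eqref{eqpoly} with $P=\xi_a$ give $(G_3)$.
\end{proof}

\section{Replacing $u$ on bad balls}\label{sec6}

On bad balls, $\Pi(\bar u)$ need not take its values in $M$. To correct it we use the nerve of the covering. Let
\[
S(x)=\{a\in V\ ;\ x\in B_{\ell_a}(a)\}\qquad\text{and}\qquad V_a=V\cap B_{6\ell_a}(a).
\]
We identify a subset of $V$ with the simplex spanned by the corresponding basis vectors of $\RR^V$. Let $K$ be the complex generated by the simplices $S(x)$, $x\in\overline\Omega$, and let $\widetilde K\supset K$ be the complex generated by the simplices $V_a$. Superscripts denote skeleta. The map $\zeta=(\zeta_a)$ sends $\overline\Omega$ into $K$.

Let $V^*\subset V$ be the union of those sets $S(x)$ that contain a bad vertex. Each $a\in V^*$ is equal or adjacent to a bad vertex, and bad vertices belong to $V^*$. Hence, with $C$ depending on $\eta$,
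\begin{equation}\label{eqbad}
\sum_{a\in V^*}\ell_a^{N-q}\le C\sum_{a\in V^*}E(u;G_a).
\end{equation}

\begin{prop}\label{propbad}
Assume \eqref{H}. There are $\kappa_0=\kappa_0(N)>0$ and $\eta=\eta(\Omega,M,s,p)>0$ such that, if
\begin{equation}\label{eqhyp}
|Z_u\cap G_a^{\,n+2}|\le\kappa_0\,\ell_a^{N(n+2)}\qquad\text{for every }a\in V,
\end{equation}
then
\[
\inf\big\{\|\varphi-\Pi(\bar u)\|_{W^{s,p}(\Omega)}^p\ ;\ \varphi\in C^\infty(\overline\Omega;M)\big\}\le C\sum_{a\in V^*}E(u;G_a).
\]
\end{prop}

We first map almost all of $\Omega$ into $K^n$. This is where the inequality $q<n+1$ is used.

\begin{lemma}\label{lemskel}
There are a gauge $\psi\le\ell/100$ and a smooth map $h=(h_a):\{\psi>0\}\to K^n$ such that $h(x)$ lies in the simplex $S(x)$, $|D^jh_a|\le C\psi^{-j}$ for $0\le j\le k+1$, and
\begin{equation}\label{eqpsi}
\int_{\Omega_{2\ell_a}(a)}\psi^{-q}\le C\ell_a^{N-q}\qquad\text{for every }a\in V.
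\end{equation}
\end{lemma}

\begin{proof}
Let $c_a$, $a\in V$, be independent and uniformly distributed in $[1,2]$, and let $y_a=c_a\zeta_a$. Denote by $y^{(1)}(x)\ge y^{(2)}(x)\ge\cdots$ the numbers $y_a(x)$ in decreasing order, followed by zeros. Set
\[
\theta=y^{(1)}-y^{(n+2)}\in[0,2].
\]
We have $y^{(1)}\ge1/D$. Suppose that $\theta(x)<t\le1/(2D)$. Then there are $n+2$ indices with $\zeta_a(x)\ge1/(4D)$ whose values $y_a(x)$ lie within $t$ of one another. This has probability at most $Ct^{n+1}$. Since $q<n+1$, we get $\EE\,\theta(x)^{-q}\le C$. On $\Omega_{2\ell_a}(a)$, the function $\theta$ involves only the $c_b$ with $b\in V_a$. By Lemma~\ref{lemsel}, we can thus fix $(c_a)$ so that
\[
\int_{\Omega_{2\ell_a}(a)}\theta^{-q}\le C\ell_a^N\qquad\text{for every }a\in V.
\]

There is $C_1$ such that $|y_a(x)-y_a(x')|\le C_1|x-x'|/\ell(x)$ for all $a$ and all $x,x'\in\overline\Omega$. The same bound then holds for each $y^{(j)}$. For a small constant $c_1<1/(2C_1)$, the function $\psi=c_1\ell\theta$ is therefore a gauge with $\psi\le\ell/100$. It satisfies \eqref{eqpsi}.

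Let $(x_i)$ and $(\phi_i)$ be the centers and the partition of unity that Lemma~\ref{lemcov} associates with $\psi$, and let $\psi_i=\psi(x_i)$. Choose $a(i)\in V$ such that $y_{a(i)}(x_i)=y^{(1)}(x_i)$, and set
\[
h_a=\sum_{i\,;\,a(i)=a}\phi_i.
\]
The bounds on $D^jh_a$ follow from Lemma~\ref{lemcov}. On $\overline\Omega\cap B_{\psi_i}(x_i)$ we have
\[
y_{a(i)}-y^{(n+2)}\ge(1-2C_1c_1)\,\theta(x_i)>0.
\]
Hence $h_a(x)>0$ implies $y_a(x)>y^{(n+2)}(x)\ge0$. At most $n+1$ indices have this property, and they all belong to $S(x)$.
\end{proof}

We keep the notation $x_i$, $\psi_i$, $\phi_i$. Let $J_a$ be the set of indices $i$ such that $\Omega_{3\psi_i}(x_i)$ meets $B_{\ell_a}(a)$. For these indices, $\Omega_{3\psi_i}(x_i)\subset\Omega_{2\ell_a}(a)$. By \eqref{eqpsi} and the bounded overlap,
\begin{equation}\label{eqsum}
\sum_{i\in J_a}\psi_i^{N-q}\le C\ell_a^{N-q}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propbad}]
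\textit{Step 1. A random map on $\widetilde K$.}

To take care of the boundary, we move all centers inwards. Fix a smooth vector field $X$ with $|X|\le1$ that equals the inner unit normal on $\partial\Omega$. Set
\[
a'=a+20\,\ell_aX(a)\qquad\text{and}\qquad Q_a=B_{10\ell_a}(a').
\]
If $\gamma$ is small enough, then $Q_a\Subset\Omega$, and $|b'-a'|\le(6+C\gamma)\ell_a\le7\ell_a$ for $b\in V_a$. Consequently,
\begin{equation}\label{eqQ}
B_{2\ell_b}(b')\Subset Q_a\Subset G_b\qquad\text{for every }b\in V_a.
\end{equation}
Let $z_a$, $a\in V$, be independent and uniformly distributed in $B_{\ell_a}(a')$. Given $0<\eps<\min_a\ell_a$, let $r_a=\ell_a$ if $a$ is good and $r_a=\eps$ if $a$ is bad. For $\lambda\in\widetilde K$, define
\[
\Phi(\lambda)=\sum_a\lambda_az_a,\qquad r(\lambda)=\sum_a\lambda_ar_a,\qquad g(\lambda)=u_{r(\lambda)}(\Phi(\lambda)).
\]
If $\lambda$ lies in the simplex $V_a$, then $B_{r(\lambda)}(\Phi(\lambda))\Subset Q_a$, by \eqref{eqQ} and convexity. Thus $g$ is defined and smooth near $\widetilde K$ in $\RR^V$, and $|g|\le C$.

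\smallskip
\noindent\textit{Step 2. Choice of the points $z_a$.}

We say that $a\in V$ \emph{fails} if one of the following happens:
\begin{itemize}
\item[(a)] $B_r(\Phi(\lambda))$ is rough for $u$, for some $\lambda$ in a face of $V_a$ of dimension at most $n$ and some $r\le r(\lambda)$;
\item[(b)] $(z_{b_0},\dots,z_{b_{n+1}})\in Z_u$ for some distinct $b_0,\dots,b_{n+1}\in V_a$.
\end{itemize}
By \eqref{eqhyp} and \eqref{eqQ}, the probability of (b) is at most $C(N)\kappa_0$. For (a), we apply Lemma~\ref{lemrough} with $G=Q_a$ and $R=\ell_a$ to each of the at most $2^D$ faces. If the face has a good vertex $b$, then $Q_a\subset G_b$ and the probability is at most $C\eta$. Otherwise $r(\lambda)=\eps$ on the face, and the probability tends to $0$ with $\eps$. Let $C_0=(4D)^{2D}$. We fix $\kappa_0$, $\eta$ and then $\eps$ so that each $a$ fails with probability less than $1/C_0$. Only $\eps$ depends on $u$ and $\ell$.

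Next, let
\[
F_a=\sum_{i\in J_a}\|g\circ h\|_{x_i,3\psi_i}^p.
\]
For $i\in J_a$, we have on $\Omega_{3\psi_i}(x_i)$
\[
g\circ h=\int_{B_1}(u\circ\Psi_y)\,\rho(y)\,dy,\qquad\text{where }\Psi_y(x)=\sum_{b\in V_a}h_b(x)(z_b+r_by).
\]
The map $\Psi_y$ takes its values in $Q_a$. Since $\sum h_b=1$, it satisfies $|D^j\Psi_y|\le C\ell_a\psi_i^{-j}$ for $1\le j\le k+1$. For each $x$ there is $b$ with $h_b(x)\ge1/(n+1)$, so the law of $\Psi_y(x)$ has density at most $C\ell_a^{-N}$. Jensen's inequality in $y$, Lemma~\ref{lemrand} and \eqref{eqsum} give
\[
\EE F_a\le C\big(\ell_a^{N-q}+E(u;G_a)\big),
\]
with $C$ independent of $\eps$.

Both $F_a$ and the indicator of the failure of $a$ depend only on $(z_b)_{b\in V_a}$. We apply Lemma~\ref{lemsel} to these two families, with $m=2D$. At the resulting point each indicator is less than $1$. We have thus fixed $(z_a)$ so that no vertex fails and
\begin{equation}\label{eqF}
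F_a\le C\big(\ell_a^{N-q}+E(u;G_a)\big)\qquad\text{for every }a\in V.
\end{equation}

\smallskip
\noindent\textit{Step 3. There is a smooth map $\tilde g:\RR^V\to\RR^\nu$ with $\tilde g=g$ on $K^n$ and $\tilde g(K)\subset\cO$.}

Since (a) never occurs, \eqref{eqdelta} shows that $g(\widetilde K^n)\subset\cO$. By decreasing the radius, we also see that $g|_{\widetilde K^n}$ is homotopic in $\cO$ to $u_r\circ\Phi|_{\widetilde K^n}$, for every $r\le\eps$. Since (b) never occurs, $g$ is then homotopic to a constant on the boundary of each $(n+1)$-simplex. Therefore $g|_{\widetilde K^n}$ has a continuous extension $g_0:\widetilde K^{n+1}\to\cO$.

For $\lambda\in K$, let $\Lambda(\lambda)$ be the point of $\overline\Omega$ nearest to $\sum\lambda_bb$. For small $\gamma$, this defines a continuous map $\Lambda:K\to\overline\Omega$. If $\lambda$ lies in a simplex of $K$ with vertex $a$, then $|\Lambda(\lambda)-a|\le4.02\,\ell_a$. Hence $\lambda$ and $\zeta(\Lambda(\lambda))$ both lie in the simplex $V_a$. The inclusion $K\to\widetilde K$ is thus homotopic to $\zeta\circ\Lambda$, which factors through $\overline\Omega$.

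By \eqref{H} and the cellular approximation theorem, the inclusion is homotopic to a cellular map $f:K\to\widetilde K^{n+1}$. The homotopy can be taken cellular as well, and it then maps $K^n\times[0,1]$ into $\widetilde K^{n+1}$. Composing it with $g_0$, we find that $g|_{K^n}$ is homotopic in $\cO$ to the restriction of $g_0\circ f:K\to\cO$. By the homotopy extension property, $g|_{K^n}$ has a continuous extension $g_1:K\to\cO$. We obtain $\tilde g$ by gluing a smooth uniform approximation of $g_1$ to $g$, with a cut-off function supported close to $K^n$.

\smallskip
\noindent\textit{Step 4. Estimate of a singular map.}

Let $\chi=\sum_{a\in V^*}\zeta_a$ and, on $\{\psi>0\}$,
\[
w=\Pi\big(\bar u+\chi\,(g\circ h-\bar u)\big).
\]
On $\Omega_{3\psi_i}(x_i)$, the maps $\bar u$ and $\chi$ are tame at scale $\psi_i$. By Lemma~\ref{lemcomp} and \eqref{eqtame},
\[
\|w-\Pi(\bar u)\|_{x_i,3\psi_i}^p\le C\big(\psi_i^{N-q}+\|g\circ h\|_{x_i,3\psi_i}^p\big).
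\]
The left-hand side vanishes unless $i\in J_a$ for some $a\in V^*$. We sum over $i$ and use \eqref{eqloc}, \eqref{eqsum}, \eqref{eqF} and \eqref{eqbad}. This gives
\begin{equation}\label{eqw}
\int_{\{\psi>0\}}T_\psi\big(w-\Pi(\bar u)\big)\le C\sum_{a\in V^*}E(u;G_a).
\end{equation}

\smallskip
\noindent\textit{Step 5. Removal of the singularities.}

For small $\tau>0$, let $\beta_\tau=\sum_{\psi_i>\tau}\phi_i$. This function is smooth on $\overline\Omega$ and tame at scale $\tau$. It equals $1$ on $\{\psi\ge2\tau\}$ and $0$ on $\{\psi\le\tau/2\}$. Set
\[
h_\tau=\beta_\tau h+(1-\beta_\tau)\zeta,\qquad\chi_\tau=1-\beta_{4\tau}(1-\chi),
\]
\[
\varphi_\tau=\Pi\big((1-\chi_\tau)\,\bar u+\chi_\tau\,\tilde g\circ h_\tau\big).
\]
The map $\varphi_\tau$ is smooth on $\overline\Omega$ and equals $w$ on $\{\psi\ge8\tau\}$. Moreover, $|D^j\varphi_\tau|\le C'\tau^{-j}$ for $0\le j\le k+1$. Here $C'$ may depend on $u$, $\ell$ and $\tilde g$, but not on $\tau$.

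We check that $\varphi_\tau(x)\in M$. Since $h_\tau(x)$ lies in the simplex $S(x)$, this is clear if $\chi_\tau(x)=1$. Suppose that $\chi_\tau(x)<1$. Then $\psi(x)>2\tau$, so $\tilde g(h_\tau(x))=g(h(x))$. Also $\chi(x)<1$, so some $a\in S(x)$ is not in $V^*$. All vertices of $S(x)$ are then good, and $r(h(x))\ge\ell_a/2$. By $(G_3)$, both $\bar u(x)$ and $g(h(x))$ lie in the convex set $B_\iota(\xi_a)\subset\cO$. Hence $\varphi_\tau(x)\in M$.

Finally, we apply the first inequality in \eqref{eqloc} to $\varphi_\tau-\Pi(\bar u)$, with $\max\{\psi,\tau\}$ in place of $\psi$. On $\{\psi>16\tau\}$ the integrand is the one in \eqref{eqw}. Elsewhere it is at most $C'\tau^{-q}$. Therefore
\[
\|\varphi_\tau-\Pi(\bar u)\|_{W^{s,p}(\Omega)}^p\le C\sum_{a\in V^*}E(u;G_a)+C'\int_{\{\psi\le16\tau\}}\psi^{-q}.
\]
By \eqref{eqpsi}, the last term tends to $0$ with $\tau$.
\end{proof}

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}\label{sec7}

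\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\gamma'=\gamma/(1+\operatorname{diam}\Omega)$ and $\kappa=\kappa_0\,(\gamma'/2)^{N(n+2)}$.

\smallskip
\noindent\textit{Case 1.} $A_u\ne\Omega$.

For $0<t<\gamma$, we use the gauge
\[
\ell(x)=\max\big\{t,\ \gamma'\dist(x,\Omega\setminus A_u)\big\}.
\]
For each $a\in V$, the ball $B_{2\ell_a/\gamma'}(a)$ meets $\Omega\setminus A_u$, so it is not obstructed. Since it contains $G_a$, condition \eqref{eqhyp} holds. Propositions~\ref{propgood} and~\ref{propbad} give
\[
d_{s,p}(u)^p\le C\sum_{a\in V}R_a+C\sum_{a\in V^*}E(u;G_a).
\]
If $\ell_a>t$, then $G_a\subset A_u$. Let $H_t$ be the union of the sets $G_a$ with $a\in V^*$ and $\ell_a=t$. By \eqref{eqover} and \eqref{eqR},
\[
d_{s,p}(u)^p\le CE(u;A_u)+C\sum_{a\,;\,\ell_a=t}R_a+CE(u;H_t).
\]
By \eqref{eqbad}, $|H_t|\le Ct^q\sum_{a\in V^*}\ell_a^{N-q}\le Ct^qE(u;\Omega)$. The last two terms thus tend to $0$ with $t$.

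\smallskip
\noindent\textit{Case 2.} $A_u=\Omega$.

We use the constant gauge $\ell=\gamma$. If all balls are good, then $\Pi(\bar u)\in C^\infty(\overline\Omega;M)$ by $(G_3)$, and the estimate follows from $(G_2)$ and \eqref{eqR}. Otherwise $E(u;\Omega)\ge\eta\gamma^{N-q}$, and any constant $\xi\in M$ satisfies
\[
\|u-\xi\|_{W^{s,p}(\Omega)}^p\le C\big(1+E(u;\Omega)\big)\le CE(u;\Omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
If $|Z_u|=0$, then $A_u$ is empty and $d_{s,p}(u)=0$ by Theorem~\ref{thm2}.

Conversely, let $\varphi_j\in C^\infty(\overline\Omega;M)$ converge to $u$. By \eqref{GN}, we may pass to a subsequence such that $\sum_jE(\varphi_j-u;\Omega)<\infty$. By Lemma~\ref{lemrough} and the Borel--Cantelli lemma, almost every $z\in Z$ has the following property: for all large $j$, no ball centered on $z(\partial\Delta)$ is rough for $\varphi_j-u$. Take such a $z$ that also satisfies \eqref{eqae}, with $\eps<\dist(z(\Delta),\partial\Omega)$.

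For large $j$, we have $\osc(\varphi_j;B_r(x))\le2\delta$ whenever $x\in z(\partial\Delta)$ and $r\le\eps$. By \eqref{eqdelta}, the map $(\varphi_j)_\eps\circ z|_{\partial\Delta}$ is homotopic in $\cO$ to $\varphi_j\circ z|_{\partial\Delta}$, which extends to $\Delta$. As $j\to\infty$, these maps converge uniformly to $u_\eps\circ z|_{\partial\Delta}$, whose image is a compact subset of $\cO$. The limit is therefore homotopic to a constant in $\cO$, and so is $u_r\circ z|_{\partial\Delta}$ for every $r\le\eps$. Thus $z\notin Z_u$.
\end{proof}

\section{Proof and optimality of Theorem~\ref{thm1}}\label{sec8}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We take $A=A_u$, so that the first inequality in \eqref{eqmain} is Theorem~\ref{thm2}. By \eqref{eqae}, for almost every $z\in Z$ and all small $r$, the number $I_r(u,z)$ is the degree of $\Pi\circ u_r\circ z|_{\partial\Delta}$ and does not depend on $r$. By Hopf's theorem, this integer is nonzero exactly when $z\in Z_u$.

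If $\Jac u=\Jac v$, then Lemma~\ref{lemdeg} with $\mu=0$ shows that $Z_u$ and $Z_v$ differ by a null set. Hence $A_u=A_v$.

Next, apply Lemma~\ref{lemdeg} with $v$ constant. Whenever $d\mu=\Jac u$, every obstructed ball $B$ of radius $R$ satisfies
\begin{equation}\label{eqobs}
R^{N-n}\le C\,|\mu|(B\cap\Omega).
\end{equation}
In particular, the radii of obstructed balls are bounded. By Vitali's lemma, there are disjoint obstructed balls $B_{t_i}(y_i)$ such that the balls $B_{5t_i}(y_i)$ cover $A_u$. With $\mu$ as in \eqref{eqmu}, we get
\[
\cH^{N-n}_\infty(A_u)\le C\sum_it_i^{N-n}\le CL(u).
\]
The bound on $|A_u|$ follows from $\sum t_i^N\le(\sum t_i^{N-n})^{N/(N-n)}$.

If $\Jac u=0$, then no ball is obstructed and $d_{s,p}(u)=0$. The converse follows from Lemma~\ref{lemjac}.
\end{proof}

Let us check that $A_u$ satisfies \eqref{eqPV} when $s=1$ and $n=N-1$. Taking $\mu=u^*\omega$ in \eqref{eqobs} and using H\"older's inequality, we get $t_i^{N-p}\le C\int_{\Omega_{t_i}(y_i)}|\nabla u|^p$. Since $t_i\le CL(u)$, it follows that
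\[
|A_u|\le C\sum_it_i^{\,p}\,t_i^{N-p}\le CL(u)^p\int_\Omega|\nabla u|^p.
\]

We end by showing that no other choice of $A$ can do better, already for $s=1$.

\begin{prop}\label{propopt}
Let $s=1$, $M=S^n$ and $C_*>0$. Call an open set $A\subset\Omega$ admissible for $u$ if $d_{1,p}(u)^p\le C_*\int_A|\nabla u|^p$.
\begin{itemize}
\item[(i)] There are maps $u$ with arbitrarily small $L(u)>0$ for which every admissible set satisfies $|A|\ge cL(u)^{N/(N-n)}$, and hence $\cH^{N-n}_\infty(A)\ge cL(u)$.
\item[(ii)] If $0<d<N-n$, there are maps $u$ with arbitrarily small $L(u)$ for which every admissible set satisfies $\cH^d_\infty(A)\ge c$.
\end{itemize}
Here $c>0$ may also depend on $C_*$ and $d$.
\end{prop}

\begin{proof}
Let $F:\RR^N\to\RR^{n+1}$ be smooth, equal to a nonzero constant outside $B_{1/2}$, and such that $0$ is a regular value that is attained. Then $U=F/|F|$ belongs to $W^{1,p}(B_1;S^n)$, since $p<n+1$. It has degree $\pm1$ on the boundaries of an open set of small simplices that cross $F^{-1}(0)$. Hence $U$ is not a limit of smooth maps, and $\Jac U\ne0$. Moreover,
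\[
c_0=\inf\Big\{\int_{B_1}|\nabla U-\nabla\varphi|^p\ ;\ \varphi\in C^\infty(\overline B_1;S^n)\Big\}>0.
\]
Otherwise, by Poincar\'e's inequality, $U+\xi$ would be a limit of smooth sphere-valued maps for some constant $\xi$. Then $|U+\xi|=1$ outside $F^{-1}(0)$, which forces $\xi=0$ because $U$ is onto.

Let $H\subset\Omega$ be a union of $J$ disjoint balls of radius $t$. Let $u$ be a rescaled copy of $U$ on each of them, and constant elsewhere. Then
\[
0<L(u)\le C\int_\Omega|\nabla u|^n\le CJt^{N-n}\qquad\text{and}\qquad d_{1,p}(u)^p\ge c_0Jt^{N-p}.
\]
Choose $T$ such that $C_*\int_{\{|\nabla U|>T\}}|\nabla U|^p\le c_0/2$. If $A$ is admissible, then
\[
c_0Jt^{N-p}\le C_*(T/t)^p\,|A\cap H|+\tfrac12c_0Jt^{N-p},
\]
so that $|A\cap H|\ge c|H|$. Taking $J=1$ and $t\to0$ proves (i).

For (ii), center the balls at the points of a cubic grid of spacing $t^{d/N}$ inside a fixed cube in $\Omega$. Then $J$ is comparable to $t^{-d}$, and $L(u)\le Ct^{N-n-d}\to0$. Considering in turn the ranges $r\le t$, $t\le r\le t^{d/N}$ and $r\ge t^{d/N}$, we find that $|H\cap B_r(x)|\le Cr^d|H|$ for every ball. Together with $|A\cap H|\ge c|H|$, this gives $\cH^d_\infty(A)\ge c$.
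\end{proof}

For $p>n$, the choice $d=N-p$ gives maps of bounded energy with $L(u)\to0$ and $d_{1,p}(u)\ge c$. Thus, in contrast with the case $p=N-1$ of \cite{Bet90}, the distance to smooth maps need not be small when $L(u)$ is small.

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The probabilistic method}. Wiley, New York, 1992.

\bibitem{BeL}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}. Springer, Berlin, 1976.

\bibitem{Bet90}
F.~Bethuel, \emph{A characterization of maps in $H^1(B^3,S^2)$ which can be approximated by smooth maps}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 269--286.

\bibitem{Bet91}
F.~Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}. Acta Math. \textbf{167} (1991), 153--206.

\bibitem{BCDH}
F.~Bethuel, J.-M. Coron, F.~Demengel, and F.~H\'elein, \emph{A cohomological criterion for density of smooth maps in Sobolev spaces between two manifolds}. Nematics (Orsay, 1990), NATO Adv. Sci. Inst. Ser. C \textbf{332} (1991), 15--23.

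\bibitem{BBM}
J.~Bourgain, H.~Brezis, and P.~Mironescu, \emph{Lifting, degree, and distributional Jacobian revisited}. Comm. Pure Appl. Math. \textbf{58} (2005), 529--551.

\bibitem{Bou}
P.~Bousquet, \emph{Topological singularities in $W^{s,p}(S^N,S^1)$}. J. Anal. Math. \textbf{102} (2007), 311--346.

\bibitem{BoM}
P.~Bousquet and P.~Mironescu, \emph{Prescribing the Jacobian in critical spaces}. J. Anal. Math. \textbf{122} (2014), 317--373.

\bibitem{BPV15}
P.~Bousquet, A.~C. Ponce, and J.~Van~Schaftingen, \emph{Strong density for higher order Sobolev spaces into compact manifolds}. J. Eur. Math. Soc. \textbf{17} (2015), 763--817.

\bibitem{BPV25}
P.~Bousquet, A.~C. Ponce, and J.~Van~Schaftingen, \emph{Generic topological screening and approximation of Sobolev maps}. arXiv:2501.18149.

\bibitem{BCL}
H.~Brezis, J.-M. Coron, and E.~H. Lieb, \emph{Harmonic maps with defects}. Comm. Math. Phys. \textbf{107} (1986), 649--705.

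\bibitem{BL}
H.~Brezis and Y.~Li, \emph{Topology and Sobolev spaces}. J. Funct. Anal. \textbf{183} (2001), 321--369.

\bibitem{BM01}
H.~Brezis and P.~Mironescu, \emph{Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces}. J. Evol. Equ. \textbf{1} (2001), 387--404.

\bibitem{BM15}
H.~Brezis and P.~Mironescu, \emph{Density in $W^{s,p}(\Omega;N)$}. J. Funct. Anal. \textbf{269} (2015), 2045--2109.

\bibitem{BM18}
H.~Brezis and P.~Mironescu, \emph{Gagliardo--Nirenberg inequalities and non-inequalities: the full story}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1355--1376.

\bibitem{CO}
G.~Canevari and G.~Orlandi, \emph{Topological point singularities of manifold-valued maps and approximability by smooth maps}. arXiv:2605.28622.

\bibitem{Det}
A.~Detaille, \emph{A complete answer to the strong density problem in Sobolev spaces with values into compact manifolds}. arXiv:2305.12589.

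\bibitem{DMX}
A.~Detaille, P.~Mironescu, and K.~Xiao, \emph{Pullback of closed forms by low regularity maps to manifolds, and applications}. Preprint, 2025.

\bibitem{DS}
R.~A. DeVore and R.~C. Sharpley, \emph{Besov spaces on domains in $\RR^d$}. Trans. Amer. Math. Soc. \textbf{335} (1993), 843--864.

\bibitem{HL}
F.~Hang and F.~Lin, \emph{Topology of Sobolev mappings. II}. Acta Math. \textbf{191} (2003), 55--107.

\bibitem{MS}
V.~Maz'ya and T.~Shaposhnikova, \emph{An elementary proof of the Brezis and Mironescu theorem on the composition operator in fractional Sobolev spaces}. J. Evol. Equ. \textbf{2} (2002), 113--125.

\bibitem{Muc}
D.~Mucci, \emph{Strong density results for manifold valued fractional Sobolev maps}. Ann. Fac. Sci. Toulouse Math. (6) \textbf{33} (2024).

\bibitem{PV}
A.~C. Ponce and J.~Van~Schaftingen, \emph{Closure of smooth maps in $W^{1,p}(B^3;S^2)$}. Differential Integral Equations \textbf{22} (2009), 881--900; arXiv:0901.4491.

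\bibitem{SU82}
R.~Schoen and K.~Uhlenbeck, \emph{A regularity theory for harmonic maps}. J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem{SU83}
R.~Schoen and K.~Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}. J. Differential Geom. \textbf{18} (1983), 253--268.

\end{thebibliography}

\end{document}
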